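\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{pro}{Proposition}
\newtheorem{teo}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{de}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{exa}{Example}

\newcommand{\bb}{\bar{\beta}}
\newcommand{\al}{\overline{\alpha}}
\newcommand{\bv}{{\bf v}}
\newcommand{\ba}{{\bf a}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\VF}{\mathcal{V}_{\mathcal{F}}}
\newcommand{\VT}{\mathcal{V}_{\mathcal{T}}}
\newcommand{\VS}{\mathcal{V}_{\mathcal{S}}}
\newcommand{\Vfree}{\mathcal{V}_{\mathrm{free}}}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\ord}{ord}

\title[The log-canonical threshold of a plane curve: a short proof]{A short proof of the formula for the log-canonical threshold of a plane curve}
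\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Galindo, Hernando and Monserrat computed the log-canonical threshold of a reduced germ of plane curve from the signs of a weight on its dual graph. We give a short, self-contained proof of their theorem, in any characteristic, by showing that the weight is a $2\times 2$ determinant. One of their two closed formulae needs a correction when there are more than two branches. We prove the corrected formula and determine when the original one holds.
\end{abstract}

\maketitle

\section*{Introduction}

Let $C$ be a singular reduced germ of plane curve over an algebraically closed field. Each exceptional divisor $E_j$ of a log resolution of $C$ carries two integers: its coefficient $a_j$ in the relative canonical divisor and its coefficient $b_j$ in the total transform of $C$. The log-canonical threshold of $C$ is the least of the quotients $(a_j+1)/b_j$. To obtain a formula for it, one has to find a divisor that attains the minimum and to express its quotient through invariants of the branches.

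For one branch the threshold is $1/\bb_0+1/\bb_1$, where $\bb_0,\bb_1$ are the first two maximal contact values \cite{Igusa,Jar}; see \cite{Lee} for a recent valuative proof. Over the complex numbers, Kuwata \cite{Kuwata} treated two branches, and the threshold of any curve can be read from its Newton polygon in suitable coordinates \cite{AN,ACLM}. In the same setting, Veys \cite{Veys} proved that the quotients increase as one moves away from their minimal locus in the dual graph, and Favre and Jonsson \cite[Section 5]{FJ2} proved that the minimum is attained at a valuation of multiplicity one. The explicit answer, for any number of branches and any characteristic, is due to Galindo, Hernando and Monserrat \cite[Theorem 1]{GHM}. They define a weight $\sigma$ on a part $\VF$ of the dual graph, show that the vertices of negative weight form a path, and prove that the end of this path gives the threshold. Their proof takes ten lemmas, the last of which compares quotients in four cases with two parts each. It also relies on Delgado's results on intersection multiplicities and on the known threshold of a single branch.

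In this paper we deduce their theorem from the identity
\[
(a_j+1)\,b_l-(a_l+1)\,b_j=\sigma(\bv_j),
\]
where $\bv_j\in\VF$ and $\bv_l$ is its neighbor on the side of the root. The identity comes from a product of two $2\times2$ matrices, and it replaces all the case-by-case comparisons. The vertices outside $\VF$ are discarded by one linear inequality, which is preserved by blowing-up. We use only the effect of a point blowing-up on divisors and the projection formula. In particular, we need no Hamburger--Noether or Puiseux expansions, no Newton polygons and no theory of the valuative tree, and the case of one branch is part of the conclusion.

One point of \cite[Theorem 1]{GHM} cannot be proved as printed in the arXiv version, to which all our references are made. Its second closed formula gives $2/5$ for the curve $xy(y-x^2)(x-y^2)=0$, whose threshold is $1/2$. Theorem \ref{main} below corrects this formula and retains every other assertion. Remark \ref{correction} says exactly when the printed formula is valid.

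Several ingredients are borrowed. The pair $(A_v,m_v)$ and the function $\rho$ of Section \ref{proofs} are the Farey weight and the skewness of Favre and Jonsson \cite{FJ1}. Lemma \ref{orders} is a known formula (see \cite[Proposition 3.25]{FJ1}, or the diagram calculus of \cite{EN}), of which we include a direct proof. The idea of discarding divisors by comparing log discrepancy with skewness appears in \cite{FJ2,Lee}. In \cite{GHM}, $\sigma$ already occurs as a factor in the computations of Lemma 10, and our argument that the negative vertices form a path is essentially that of Lemmas 7 and 8. Our contribution is the exact identity above, the resulting elementary proof, and the correction.

Section \ref{preliminaries} fixes the notation, Section \ref{results} states the results and Section \ref{proofs} proves them.

\section{Preliminaries}\label{preliminaries}

Let $R=\Bbbk[[x,y]]$, with $\Bbbk$ algebraically closed, and let $C$ be the curve defined by a reduced series $f=f_1\cdots f_r$, $r\geq1$, with branches $C_1,\ldots,C_r$. As in \cite{GHM}, $C$ is singular and is not the union of two transversal nonsingular branches; the latter curve needs no blowing-up and has threshold $1$. We write $I(g,h)$ for the intersection multiplicity.

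The minimal log resolution $\pi:X\to\operatorname{Spec}(R)$ of $C$ blows up a set $\cC=\{P_1,\ldots,P_N\}$ of infinitely near points, $P_1$ being the origin. We write $P\lesssim P'$ when $P'$ is equal or infinitely near to $P$. The points of $\cC$ on the strict transforms of $C_i$ form a chain $\cC_i$, and $\cC=\bigcup_i\cC_i$. Let $E_j$ denote the exceptional curve of $P_j$ and its strict transforms. A point lying on $E_j$ is \emph{proximate} to $P_j$. A point is \emph{satellite} if it is proximate to two points, and \emph{free} otherwise. Write $\sum a_jE_j$ for the relative canonical divisor and $\pi^*C=\tilde C+\sum b_jE_j$, where $\tilde C$ is the strict transform. The log-canonical threshold is
\begin{equation}\label{lct}
\lct(C)=\min_j\al_j,\qquad \al_j:=\frac{a_j+1}{b_j}.
\end{equation}
The value $1$ contributed by $\tilde C$ can be omitted because $\al_1=2/b_1\leq1$.

The dual graph $\Gamma(C)$ is the tree with a vertex $\bv_j$ for each $E_j$ and an edge for each pair of these curves that meet on $X$. Blowing up a free point of $E_j$ attaches a new leaf to $\bv_j$, and blowing up a satellite point subdivides an edge. The points may be blown up in any order compatible with $\lesssim$. An arrow $\ba_i$ labels the vertex of the last point of $\cC_i$, whose curve is the one that meets $\tilde C_i$. In formulae, $\ba_i$ also stands for this vertex.

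Let $[u,v]$ be the set of vertices of the path from $u$ to $v$. We write $u\leq v$ if $u\in[\bv_1,v]$, and call $v$ a \emph{successor} of $u$ if, in addition, they are adjacent. The last vertex of $[\bv_1,u]\cap[\bv_1,v]$ is denoted by $u\wedge v$. For $v=\bv_j$ we also write $P_v,E_v,b_v,\ldots$ for $P_j,E_j,b_j,\ldots$

Finally, $\bb_0^i$ is the multiplicity of $C_i$. If $C_i$ is singular, $\bb_1^i$ is the second minimal generator of its semigroup of values, that is, the least number $I(f_i,g)$, $g\in R\setminus(f_i)$, not divisible by $\bb_0^i$. If $C_i$ is nonsingular, the convention of \cite{GHM} is $\bb_1^i=\card\cC_i$.

\begin{exa}\label{ex1}
For $f=(y^2-x^3)(y^2-x^5)$ we have $\cC_1=\{P_1,P_2,P_3\}$ and $\cC_2=\{P_1,P_2,P_4,P_5\}$, where $P_3$ and $P_5$ are satellite. The dual graph is the path $\bv_1,\bv_3,\bv_2,\bv_5,\bv_4$, with $\ba_1$ at $\bv_3$ and $\ba_2$ at $\bv_5$. Along it, the pairs $(a_j+1,b_j)$ are $(2,4)$, $(5,12)$, $(3,7)$, $(7,16)$, $(4,8)$.
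\end{exa}

\section{Results}\label{results}

We first recall the objects of \cite{GHM}. Let $\cL_i$ be the longest initial segment of $\cC_i$ made of free points. If $C_i$ is nonsingular, then $\cL_i=\cC_i$; we let $P_{t_i}$ be its last point and put $l_0^i=\card\cL_i$. If $C_i$ is singular, then $\cL_i$ is followed by a non-empty maximal run of satellite points; we let $P_{t_i}$ be the last point of this run (the first \emph{terminal satellite point} of $C_i$) and put $l_0^i=\card\cL_i-1$.

\begin{de}
Two different branches $C_i$ and $C_s$ are \emph{freely separated at} $P$ if $P$ is the last point of $\cC_i\cap\cC_s$ and $\card(\cC_i\cap\cC_s)\leq\min\{l_0^i,l_0^s\}$.
\end{de}

In \cite{GHM} the inequality is phrased with contact pairs: the branches share no terminal satellite point and at most $\min\{l_0^i,l_0^s\}$ free points. The two conditions agree, because a common satellite point would be preceded by $l_0^i+1$ common free points. Set
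\begin{gather*}
\mathcal T=\{P_{t_i}\mid C_i\text{ is singular}\},\qquad
\cF=\{P\in\cC\mid P\lesssim P_{t_i}\text{ for some }i\},\\
\mathcal S=\{P\in\cC\mid\text{two branches are freely separated at }P\}.
\end{gather*}
Let $\VT,\VF,\VS$ be the corresponding sets of vertices, $\Vfree$ the set of vertices of the free points of $\cF$, and $\cV=\VT\cup\VS$. Note that $\VS\subseteq\Vfree$. For $\bv_j\in\VF$, let $\bv_j^{\geq}$ be the set of arrows $\ba_i$ with $\bv_j\leq\ba_i$, and $\bv_j^{<}$ the set of the other arrows. The \emph{weight} of $\bv_j$ is
\[
\sigma(\bv_j)=\sum_{\ba_i\in\bv_j^{<}}c_{ji}\bb_0^i-\sum_{\ba_i\in\bv_j^{\geq}}\bb_0^i,
\]
where
\[
c_{ji}=\begin{cases}
\card\big([\bv_1,\bv_j\wedge\ba_i]\cap\Vfree\big)&\text{if }\bv_j\wedge\ba_i\in\VS,\\
\bb_1^i/\bb_0^i&\text{otherwise.}
\end{cases}
\]

The next result contains all the comparisons between the numbers $\al_j$ that we need. Its first part gives \cite[Proposition 1]{GHM}.

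\begin{pro}\label{compare}
\textup{(a)} If $P_j\in\cC_i\setminus\cF$, then $\al_j\geq\al_{t_i}$.

\textup{(b)} If $\bv_j\in\VF$ is a successor of $\bv_l$, then
\[
(a_j+1)\,b_l-(a_l+1)\,b_j=\sigma(\bv_j).
\]
In particular, $\al_j-\al_l$ has the sign of $\sigma(\bv_j)$.
\end{pro}

\begin{teo}\label{main}
Let $C$ be as in Section \ref{preliminaries}.

\textbf{(1)} There is a unique vertex $\bv_k\in\cV$ such that $\sigma<0$ on $[\bv_1,\bv_k]\cap\cV$ and $\sigma\geq0$ on $\cV\setminus[\bv_1,\bv_k]$.

\textbf{(2)} One has $\lct(C)=\al_k$, and this number is given as follows.
\begin{itemize}
\item If $\bv_k=\bv_{t_i}\in\VT$, then
\[
\al_k=\frac{\bb_0^i+\bb_1^i}{\sum_{s=1}^r\delta_{is}},\qquad
\delta_{is}=\begin{cases}
\bb_0^i\bb_1^s&\text{if $s=i$ or $\bb_0^i\bb_1^s=\bb_1^i\bb_0^s\leq I(f_i,f_s)$,}\\
I(f_i,f_s)&\text{otherwise.}
\end{cases}
\]
\item If $\bv_k\in\VS$ and $C_{i_1},C_{i_2}$ are any two branches freely separated at $P_k$, then
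\begin{equation}\label{Sformula}
\al_k=\frac{\bb_0^{i_1}\bb_0^{i_2}+I(f_{i_1},f_{i_2})}
{\bb_0^{i_1}I(f_{i_1},f_{i_2})+\sum_{s\neq i_1}\min\big\{\bb_0^{i_2}I(f_{i_1},f_s),\,\bb_0^sI(f_{i_1},f_{i_2})\big\}}.
\end{equation}
\end{itemize}
\end{teo}

\begin{rem}\label{correction}
The formula printed in \cite{GHM} is (\ref{Sformula}) with each minimum replaced by its first entry. Hence it is correct if and only if
\[
\bb_0^{i_2}I(f_{i_1},f_s)\leq\bb_0^sI(f_{i_1},f_{i_2})\quad\text{for all }s\neq i_1,
\]
and otherwise its value is too small. The condition always holds when $r=2$.

It may fail for every choice of $i_1,i_2$. For $f=xy(y-x^2)(x-y^2)$, the resolution blows up $P_1$ and two points $P_2,P_3$ of $E_1$. The pairs $(a_j+1,b_j)$ are $(2,4),(3,6),(3,6)$, so $\lct(C)=1/2$. All three points lie in $\mathcal S$ and their weights are $-4,0,0$, so $k=1$. The branches freely separated at $P_1$ are the transversal ones, and each branch meets the other three with multiplicities $2,1,1$. Thus the printed formula always gives $2/5$, whereas (\ref{Sformula}) gives $2/4$.
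\end{rem}

\begin{exa}
In Example \ref{ex1}, $\cV=\VT=\{\bv_3,\bv_5\}$. The weights of $\bv_3,\bv_2,\bv_5,\bv_4$ are $-4,1,1,8$. They equal the determinants $5\cdot4-2\cdot12$, $3\cdot12-5\cdot7$, $7\cdot7-3\cdot16$ and $4\cdot16-7\cdot8$. So $k=3$ and $\lct(C)=(2+3)/(6+6)=5/12$.
\end{exa}

\section{Proofs}\label{proofs}

\subsection{Proposition \ref{compare}: auxiliary results and proof}

Attach to each vertex $v$ a triple $T_v=(m_v,p_v,A_v)$ of positive rational numbers by $T_{\bv_1}=(1,1,2)$ and
\begin{equation}\label{rec}
T_v=\begin{cases}
T_u+(0,1/m_u,1)&\text{if $P_v$ is proximate only to $P_u$,}\\
T_u+T_w&\text{if $P_v$ is proximate to $P_u$ and $P_w$.}
\end{cases}
\end{equation}
The first and third entries follow the usual rules for a blowing-up: $Z=\sum m_vE_v$ is the total transform of the first exceptional curve, and $A_v=a_v+1$. The second entry is chosen so that
\begin{equation}\label{det}
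m_up_v-m_vp_u=1\quad\text{whenever $v$ is a successor of $u$.}
\end{equation}
Indeed, this holds for the edge created by a free point, and both halves of a subdivided edge inherit it. Call $\rho(v)=p_v/m_v$ the \emph{height} of $v$. Then $\rho(\bv_1)=1$ and (\ref{det}) reads $\rho(v)-\rho(u)=1/(m_um_v)$, so $\rho$ is strictly increasing.

We say that an irreducible $h\in R$ is \emph{attached at} the vertex $z$ if its strict transform on $X$ meets $E_z$ transversally and meets no other exceptional curve. Thus $f_i$ is attached at $\ba_i$. The image of a germ transversal to $E_z$ at a general point (a \emph{curvette}) is attached at $z$.

\begin{lem}\label{orders}
If $h$ is attached at $z$, then it has multiplicity $m_z$, and $\ord_{E_v}(h)=m_zm_v\,\rho(v\wedge z)$ for every $v$. If $h'$ is attached at $z'$ and the two strict transforms are disjoint, then $I(h,h')=m_zm_{z'}\,\rho(z\wedge z')$.
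\end{lem}

\begin{proof}
Put $d_v=\ord_{E_v}(h)$ and $D=\sum d_vE_v$. By the projection formula, $Z\cdot E_1=D\cdot E_z=-1$ and all the other products $Z\cdot E_w$, $D\cdot E_w$ vanish. So the multiplicity of $h$ is $d_{\bv_1}=-Z\cdot D=m_z$. If $v$ is a successor of $u$, then
\[
\sum_{w\geq v}\big(d_w\,Z\cdot E_w-m_w\,D\cdot E_w\big)=d_vm_u-m_vd_u,
\]
since the self-intersections cancel, and so do the contributions of each edge with both ends $\geq v$. The left side is $m_z$ if $v\leq z$, and $0$ otherwise. Dividing by $m_um_v$, we see that $d_v/m_v-d_u/m_u$ equals $m_z(\rho(v)-\rho(u))$ if $v\leq z$, and $0$ otherwise. Summing along the path from $\bv_1$ gives the formula for $d_v$. Finally, $I(h,h')=d_{z'}$ by the projection formula.
\end{proof}

In particular, for every vertex $v$ and all $i\neq s$,
\begin{equation}\label{b}
b_v=m_v\sum_{q=1}^r\bb_0^q\,\rho(v\wedge\ba_q),\qquad
I(f_i,f_s)=\bb_0^i\bb_0^s\,\rho(\ba_i\wedge\ba_s).
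\end{equation}

The next two lemmas translate the definitions of Section \ref{results} into heights. Write $\tau_i=\bv_{t_i}$, and let $e_i$ be the vertex of the last point of $\cL_i$.

\begin{lem}\label{shape}
\textup{(a)} $\VF=\bigcup_i[\bv_1,e_i]$, and $A_v=m_v+p_v$ for $v\in\VF$. Moreover, $e_i\wedge e_s$ is the vertex of the last point of $\cL_i\cap\cL_s$.

\textup{(b)} If $v\in\Vfree$, then $m_v=1$ and
\[
\rho(v)=\card\{P\mid P\lesssim P_v\}=\card([\bv_1,v]\cap\Vfree).
\]
If $v\in\VF\setminus\Vfree$, then $m_v\geq2$, $\rho(v)\notin\mathbb Z$, and $v$ has exactly one successor in $\VF$.

\textup{(c)} $\tau_i\leq e_i$ and $\rho(\tau_i)>\rho(e_i)-1$.

\textup{(d)} If $P_{t_i}\lesssim P_v\in\cC_i$, for instance if $v=\ba_i$, then $[\bv_1,v]\cap\VF=[\bv_1,\tau_i]$. A path from $\bv_1$ can leave $\VF$ only at a vertex of $\VT$.
\end{lem}

\begin{proof}
We perform the blowing-ups in three stages. First blow up $\bigcup_i\cL_i$, the set of free points of $\cF$. This produces a tree in which each point is joined to the one preceding it. By (\ref{rec}), the $d$th point of a chain $\cL_i$ has triple $(1,d,d+1)$.

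Next blow up the satellite points of $\cF$. This only subdivides the edges of the first tree, whose ends have consecutive integer heights, and the relation $A=m+p$ is preserved by sums. We obtain (a) and (b). If $C_i$ is nonsingular, then $\tau_i=e_i$. Otherwise the first satellite point of $\cC_i$ subdivides the edge ending at $e_i$, and each further point of its run subdivides an edge at the vertex of the preceding point. So $\tau_i$ lies inside the edge of the first tree that ends at $e_i$, which gives (c).

Each remaining point comes after $P_{t_i}$ on some singular branch $C_i$. The first such point on $C_i$ is free and attaches a leaf to $\tau_i$, and the later ones only enlarge this appendage. Thus the last stage leaves the subtree $\VF$ unchanged, and (d) follows.
\end{proof}

\begin{lem}\label{dictionary}
\textup{(a)} $\rho(\tau_i)=\bb_1^i/\bb_0^i$ for every $i$.

\textup{(b)} Two different branches $C_i,C_s$ are freely separated at $P_w$ if and only if $\ba_i\wedge\ba_s=w\in\Vfree$.

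\textup{(c)} If $v\in\VF$ and $\ba_i\in v^{<}$, then $v\wedge\ba_i\in\cV$ and $c_{vi}=\rho(v\wedge\ba_i)$.
\end{lem}

\begin{proof}
We use Lemma \ref{shape} throughout.

(a) If $C_i$ is nonsingular, both sides equal $\card\cC_i$. Otherwise take curvettes $\xi$ at $\bv_1$ and $\eta$ at $e_i$. Lemma \ref{orders} gives $I(\xi,\eta)=1$, so $R=\Bbbk[[\xi,\eta]]$. It also gives $I(f_i,\xi)=\bb_0^i$ and $I(f_i,\eta)=\bb_0^i\rho(\tau_i)$, which is not a multiple of $\bb_0^i$. If $g=g_0(\xi)+\eta g_1$ satisfies $I(f_i,g)<I(f_i,\eta)$, then $I(f_i,g)=I(f_i,g_0(\xi))$ is a multiple of $\bb_0^i$. Hence $I(f_i,\eta)=\bb_1^i$.

(b) By Lemma \ref{shape}(d), if one of the vertices $\ba_i\wedge\ba_s$ and $\tau_i\wedge\tau_s$ lies in $\Vfree$, then they coincide. So we may work with the second one. Put $u=e_i\wedge e_s$ and $c=\rho(u)=\card(\cL_i\cap\cL_s)$.

If $c\leq\min\{l_0^i,l_0^s\}$, neither chain continues from $P_u$ to a satellite point, so the branches are freely separated at $P_u$. Also $u\leq\tau_i\leq e_i$ and $u\leq\tau_s\leq e_s$, whence $\tau_i\wedge\tau_s=u\in\Vfree$.

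If instead $c>l_0^i$, say, the branches are not freely separated, $C_i$ is singular and $\tau_i<e_i=u$. Then $\tau_i$ and $\tau_s$ both lie on $[\bv_1,e_s]$ and have height greater than $c-1$. So $c-1<\rho(\tau_i\wedge\tau_s)<c$, and $\tau_i\wedge\tau_s\notin\Vfree$.

(c) Put $w=v\wedge\ba_i$, so that $w<v$ and $w\leq\tau_i$. If $w\notin\Vfree$, its only successor in $\VF$ is $\leq v$, and therefore not $\leq\tau_i$. Hence $w=\tau_i\in\VT$, and $c_{vi}=\rho(w)$ by (a). If $w\in\Vfree$, choose $s$ with $v\leq e_s$. Since $\rho(\tau_s)>\rho(e_s)-1\geq\rho(w)$, both $v$ and $\tau_s$ lie beyond $w$ on $[\bv_1,e_s]$. Therefore $s\neq i$ and $\ba_i\wedge\ba_s=w$. So $w\in\VS$ by (b), and $c_{vi}=\rho(w)$ by Lemma \ref{shape}(b).
\end{proof}

By Lemma \ref{dictionary}(c), for $v\in\VF$ we have $\sigma(v)=M_v-Q_v$, where
\begin{equation}\label{sigma}
M_v=\sum_{\ba_i\in v^{<}}\bb_0^i\,\rho(v\wedge\ba_i),\qquad Q_v=\sum_{\ba_i\in v^{\geq}}\bb_0^i.
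\end{equation}

\begin{proof}[Proof of Proposition \ref{compare}]
(a) Put $\tau=\tau_i\in\VT$ and $\theta=A_\tau/p_\tau=1+1/\rho(\tau)\leq2$. The points of $\cC_i$ after $P_\tau$ are proximate only to points $P_u$ of $\cC_i$ with $P_\tau\lesssim P_u$, and all of these have $m_u\geq m_\tau\geq2$. By (\ref{rec}), the quantity $A-\theta p$ vanishes at $\tau$, increases by $1-\theta/m_u\geq0$ at each later free point, and is additive at satellite points. Hence $A_v/p_v\geq A_\tau/p_\tau$ for $v=\bv_j$.

On the other hand, $\tau\leq v$, and (\ref{b}) gives
\[
\frac{b_v}{p_v}=\sum_s\bb_0^s\,\frac{\rho(v\wedge\ba_s)}{\rho(v)}
\leq\sum_s\bb_0^s\,\frac{\rho(\tau\wedge\ba_s)}{\rho(\tau)}=\frac{b_\tau}{p_\tau}.
\]
The inequality holds term by term: either $\tau\leq\ba_s$ and the fraction on the right is $1$, or $v\wedge\ba_s=\tau\wedge\ba_s$. Dividing the two inequalities, we get $\al_v\geq\al_\tau$.

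(b) Put $v=\bv_j$ and $u=\bv_l$; both lie in $\VF$. If $\ba_i\in v^{<}$, then $u\wedge\ba_i=v\wedge\ba_i$, and otherwise $u\leq v\leq\ba_i$. So (\ref{b}) and Lemma \ref{shape}(a) say that
\[
\begin{pmatrix}A_v&b_v\\A_u&b_u\end{pmatrix}
=\begin{pmatrix}p_v&m_v\\p_u&m_u\end{pmatrix}
\begin{pmatrix}1&Q_v\\1&M_v\end{pmatrix}.
\]
Taking determinants and using (\ref{det}), we get $A_vb_u-A_ub_v=M_v-Q_v=\sigma(v)$.
\end{proof}

\subsection{Theorem \ref{main}: proof}

We begin with Part (1). Let $\mu=\sum_i\bb_0^i\geq2$ be the multiplicity of $C$. By (\ref{sigma}), as $v$ moves away from $\bv_1$ in $\VF$, the branch $C_i$ contributes $-\bb_0^i$ to $\sigma(v)$ as long as $v\leq\ba_i$, and a constant $\geq\bb_0^i$ afterwards. Hence $\sigma$ is non-decreasing, $\sigma(\bv_1)=-\mu<0$, and $\sigma(v)\geq\mu-2Q_v$. In particular, $\sigma(v)<0$ forces $Q_v>\mu/2$. So any two vertices of negative weight lie below a common arrow, and are comparable. Therefore
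\begin{equation}\label{path}
\{v\in\VF\mid\sigma(v)<0\}=[\bv_1,\bv_k]\quad\text{for some }\bv_k\in\VF.
\end{equation}

We check that $\bv_k\in\cV$. If $\bv_k$ has a successor $v\in\VF$, then $\sigma(v)\neq\sigma(\bv_k)$, so the contribution of some branch $C_i$ changes. This means that $\ba_i\in v^{<}$ and $v\wedge\ba_i=\bv_k$, and Lemma \ref{dictionary}(c) gives $\bv_k\in\cV$. Otherwise, by Lemma \ref{shape}, $\bv_k$ lies in $\Vfree$ and has no successor at all. The arrows in $\bv_k^{\geq}$ then label $\bv_k$, so their branches have multiplicity $m_{\bv_k}=1$. Their number is $Q_{\bv_k}>\mu/2\geq1$, and Lemma \ref{dictionary}(b) gives $\bv_k\in\VS$. This proves existence in (1). Uniqueness holds because a vertex as in (1) is the greatest vertex of $\cV$ with negative weight.

We turn to Part (2). By (\ref{path}) and Proposition \ref{compare}(b), when one moves away from $\bv_1$, the number $\al$ decreases along the edges of $[\bv_1,\bv_k]$ and does not decrease along any other edge of $\VF$. Thus $\al_v\geq\al_{v\wedge\bv_k}\geq\al_k$ for all $v\in\VF$. By Proposition \ref{compare}(a) and (\ref{lct}), $\lct(C)=\al_k$.

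It remains to evaluate $\al_k$. Put $\rho_k=\rho(\bv_k)$ and take any $i$ with $\bv_k\leq\ba_i$. Then $\rho(\bv_k\wedge\ba_s)=\min\{\rho_k,\rho(\ba_i\wedge\ba_s)\}$ for all $s$. So (\ref{b}) and Lemma \ref{shape}(a) give
\begin{equation}\label{value}
\al_k=\frac{1+\rho_k}{\sum_s\bb_0^s\,\rho(\bv_k\wedge\ba_s)}
=\frac{\bb_0^i+\rho_k\bb_0^i}{\rho_k(\bb_0^i)^2+\sum_{s\neq i}\min\{I(f_i,f_s),\,\rho_k\bb_0^i\bb_0^s\}}.
\end{equation}

If $C_{i_1}$ and $C_{i_2}$ are freely separated at $P_k$, then $\bv_k=\ba_{i_1}\wedge\ba_{i_2}$ by Lemma \ref{dictionary}(b), and $\rho_k\bb_0^{i_1}\bb_0^{i_2}=I(f_{i_1},f_{i_2})$ by (\ref{b}). Taking $i=i_1$ in (\ref{value}) and multiplying the numerator and the denominator by $\bb_0^{i_2}$, we obtain (\ref{Sformula}).

If $\bv_k=\tau_i\in\VT$, then $\rho_k\bb_0^i=\bb_1^i$ by Lemma \ref{dictionary}(a). By (\ref{value}), it suffices to show that $\delta_{is}=\min\{I(f_i,f_s),\bb_1^i\bb_0^s\}$ for $s\neq i$. When $I(f_i,f_s)\leq\bb_1^i\bb_0^s$, either clause in the definition of $\delta_{is}$ gives $I(f_i,f_s)$. When $I(f_i,f_s)>\bb_1^i\bb_0^s$, (\ref{b}) shows that $\ba_i\wedge\ba_s>\tau_i$. The paths from $\bv_1$ to $\ba_i$ and $\ba_s$ then leave $\VF$ together, so $\tau_s=\tau_i$ by Lemma \ref{shape}(d). Now Lemma \ref{dictionary}(a) gives $\bb_0^i\bb_1^s=\bb_1^i\bb_0^s$, and hence $\delta_{is}=\bb_1^i\bb_0^s$. This completes the proof. \qed

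\end{document}
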